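# Higher harmonics of the Peierls–Nabarro potential and residual kink pinning in deformable double-well Klein–Gordon chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static kinks of the Dikandé–Kofané double-well chains are studied at small inverse kink width $h$, without replacing the lattice kink by its continuum profile. An exact Peierls–Nabarro potential is constructed from lattice periodons, and an asymptotic formula is proved for each of its Fourier harmonics. The amplitude of the $m$-th harmonic exceeds the continuum estimate by a factor of order $h^{-3(m-1)}$, and it is explicit in terms of Lazutkin's constant. This determines the pinning at the couplings where the first harmonic cancels. Each of them lies in an exponentially narrow window that contains exactly four kinks and is bounded by two pitchfork bifurcations. Sharp asymptotics are obtained for the width of the window and for the residual barrier.

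## I. Introduction

A domain wall in a continuous medium can be displaced at no cost. In a lattice it feels a periodic pinning potential, the Peierls–Nabarro (PN) potential, whose height controls its mobility. For the deformable double-well potentials (DDWP) of Dikandé and Kofané [1], Dikandé [2,3] expressed this potential as a Fourier series by inserting the continuum kink into the lattice energy.

That procedure neglects the relaxation of the kink, which affects the barrier even for wide kinks [4]. The exact problem concerns the exponentially small splitting of the separatrices of an area-preserving map. For the standard map it was solved by Lazutkin [5] and Gelfreich [6]. Generalized standard maps with polynomial or trigonometric forces are treated in [7,8], and dark lattice solitons in [9]. These formulas describe the leading exponential, that is, the first harmonic of the PN potential.

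For deformable potentials the first harmonic is not enough. Peyrard and Remoissenet [10] observed that the barrier can pass through deep minima as the coupling varies. Karpan et al. [11] studied the double-Morse chain, which is the DDWP chain in other units. They found numerically that the two symmetric kinks exchange stability repeatedly, through intervals in which both are stable and a pair of unstable asymmetric kinks exists. In related models such oscillations have been traced to a pair of complex singularities of the continuum solution [12,13].

At a zero of the oscillating factor, a leading-order formula gives neither the barrier nor the number of kinks. Its error term is exponentially larger than the quantity sought. We know of no earlier determination of the barrier at these points. The degenerate pendulum problem of [14] is different, because there the leading exponential reappears at a higher order in the forcing amplitude.

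Here we determine every harmonic (Theorem 1). We deduce the bifurcation scenario observed in [11] for all sufficiently strong couplings, together with the sharp lower envelope of the barrier (Theorem 2):

$$\liminf_{h\to0}\;h^{3}e^{4\pi^2/h}B_{PN}(h)=4S\,\Theta^2>0 .$$

Here $S$ is the area under the hump of the normalized potential and $4\Theta$ is Lazutkin's constant. The use of time–energy coordinates, an inner equation and complex Fourier contours goes back to [5,6]. The additional step is to follow the separatrix to a complex height at which the splitting shifts its own phase by an amount of order one.

Section II presents the models and the basic estimates. Section III constructs lattice periodons and the exact PN potential. Section IV computes its harmonics. Section V treats the bifurcations and the residual barrier, and Section VI concludes.

## II. The models and their kinks

The chain has the Hamiltonian

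$$H=\sum_{n\in\mathbb Z}\Big[\tfrac12\dot\phi_n^2+\frac{C_o^2}{2\ell^2}(\phi_{n+1}-\phi_n)^2+\frac{a\,\omega_o^2}{8}\Big(\frac{\sinh^2\alpha\phi_n}{\mu^2}-1\Big)^2\Big]. \tag{1}$$

We allow any $a,\alpha,\mu>0$, which covers the three variants in [2]. Define $u_n$, $b>0$ and $h>0$ by

$$u_n=2\alpha\phi_n,\qquad \cosh b=1+2\mu^2,\qquad \epsilon^2:=4\sinh^2\frac h2=\frac{a\alpha^2(1+\mu^2)\,\omega_o^2\ell^2}{\mu^2C_o^2}.$$

In units of $C_o^2/(2\alpha\ell)^2$ the static energy is

$$U[u]=\sum_n\big[\tfrac12(u_{n+1}-u_n)^2+\epsilon^2W(u_n)\big],\qquad W(u)=\frac{(\cosh u-\cosh b)^2}{2\sinh^2b}.$$

With $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$, equilibria satisfy

$$\Delta u=\epsilon^2W'(u). \tag{2}$$

A *kink* is a nondecreasing solution with $u_n\to\pm b$ as $n\to\pm\infty$. It is *stable* if the Hessian $L=-\Delta+\epsilon^2W''(u_n)$ is positive definite on $\ell^2(\mathbb Z)$, and *unstable* if $L$ has a negative eigenvalue. The barrier $B_{PN}$ is the difference between the highest and the lowest kink energy. Throughout, $\mu$ is fixed and $h\to0$.

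### The continuum kink

The continuum kink $K$ solves $K''=W'(K)$. We set

$$K(t)=\ln\frac{\cosh\frac{t+b}2}{\cosh\frac{t-b}2},\qquad p(t)=K'(t)=\frac{\sinh b}{\cosh t+\cosh b},\qquad I(t)=\int_0^t\frac{ds}{p(s)^2}.$$

The function $K$ is holomorphic off the four rays $\operatorname{Re}t=\pm b$, $|\operatorname{Im}t|\ge\pi$. The function $p$ has no zeros, and $I$ is entire. The linearized equation $f''=W''(K)f$ has the even solution $p$ and the odd solution $pI$.

Near the singularity $t_*=-b+i\pi$,

$$p(t)\sim\frac1{t-t_*},\qquad e^{K(t)}\sim-\frac{t-t_*}{2\sinh b}. \tag{3}$$

Direct integration gives the two constants that carry the dependence on the deformability:

$$\kappa:=-I(t_*)=\frac{(2\cosh^2b+1)(b-i\pi)-3\sinh b\cosh b}{2\sinh^2b},\qquad S:=\operatorname{Re}\kappa=\int_{-b}^bW(u)\,du>0. \tag{4}$$

The approximation of [2,3] replaces the energy of a kink at $X$ by $\sum_nh^2p(h(n-X))^2$. By Poisson summation, its coefficient of $\cos2\pi mX$ is

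$$U_m^{\rm cont}=\frac{4\pi h\,(\coth b\,\sin kb-k\cos kb)}{\sinh\pi k}\bigg|_{k=2\pi m/h}=-16\pi^2m\,e^{-2\pi^2m/h}\Big[\cos\frac{2\pi mb}h+O(h)\Big]. \tag{5}$$

We shall compare this with the exact result.

### Lattice solutions near the continuum kink

In order to differentiate asymptotic formulas later, we allow complex $h$ with

$$1/h=N+i\nu,\qquad N\to+\infty,\qquad |\nu|\le1 .$$

All estimates are uniform in $\nu$, and $C$ denotes constants independent of $h$. Statements about kinks refer to real $h$.

The discrete Wronskian $[f,g](x)=f(x-1)g(x)-f(x)g(x-1)$ satisfies

$$[f,g](x+1)-[f,g](x)=f\Delta g-g\Delta f,\qquad \frac gf(x)-\frac gf(x-1)=\frac{[f,g](x)}{f(x-1)f(x)}. \tag{6}$$

For complex $x$ put

$$\psi(x)=hp(hx),\qquad y(x)=\pi N-|\operatorname{Im}x|,\qquad d(x)=y(x)+|\operatorname{Re}x+bN|.$$

Let $\Omega$ be the rectangle $-t_0N-2\le\operatorname{Re}x\le bN/4$, $y\ge y_0$, where $t_0$ and $y_0$ are large constants. On $\Omega$ we have $d\le CN$, and $d$ is comparable to the distance from $x$ to the singularities of $K(hx)$. Writing $K$ for $K(hx)$, Eq. (3) and Taylor's formula give

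$$\begin{gathered}|\psi|\asymp d^{-1},\qquad \epsilon^2W^{(j)}(K+g)=O(d^{-2})\quad(|g|\le1,\ j\le3),\\ \Delta K-\epsilon^2W'(K)=O(d^{-4}),\qquad \Delta\psi/\psi-\epsilon^2W''(K)=O(d^{-4}).\end{gathered} \tag{7}$$

**Lemma 1.** *Let $u=K(hx)+g$ solve (2) along a horizontal path $x_0,x_1,\dots$ of unit steps in $\Omega$. Assume $d(x_0)\asymp N$, $g(x_0)=O(h^2)$ and $g(x_1)-g(x_0)=O(h^3)$. Assume also that one of the following holds:*

*i) the path moves right and stays in $\operatorname{Re}x\le-bN+20$;*

*ii) the path moves left and stays in $\operatorname{Re}x\ge-bN-20$;*

*iii) the path moves in one direction and lies in $|\operatorname{Im}x|\le N$.*

*If $y_0$ is large, then $|g|\le Cd^{-2}$ along the path, with $C$ independent of $y_0$.*

*Proof.* In each case the sum of $d^{-k}$ over the path up to $x$ is at most $Cd(x)^{1-k}$, for $k=2$ and $k=5$. Initially $[\psi,g]=O(h^4)$ and $g/\psi=O(h)$.

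Suppose that $|g|\le1/d$ at the points before $x$. At those points (7) gives $\psi\Delta g-g\Delta\psi=O(d^{-5})$. Summing the first identity in (6) gives $[\psi,g]=O(d^{-4})$, and summing the second gives $g/\psi=O(d^{-1})$ at $x$. Hence $|g(x)|\le Cd^{-2}\le1/d$, which closes the induction. ∎

We next construct the solution that leaves the left well. Since $\sinh^{-2}z-z^{-2}$ is bounded for $|\arg z|\le\pi/4$,

$$\rho_k(\lambda):=\frac{\sinh^2(h/2)}{\sinh^2(khe^\lambda/2)}=\frac{e^{-2\lambda}}{k^2}+O(h^2), \tag{8}$$

uniformly in integers $k\ne0$ and small complex $\lambda$.

Seek $u_-(x)=F(e^{hx})$ with $F(z)=-b+2z\sinh b+\sum_{k\ge2}F_kz^k$. As $W''(-b)=1$, Eq. (2) becomes

$$F_k=\frac{\rho_k(0)}{1-\rho_k(0)}\,\big(W'(F)-(F+b)\big)_k,\qquad k\ge2,$$

where the bracket is of second order in $F+b$. This is a contraction for absolutely convergent series on a small fixed disc. At $h=0$ its solution is $F(e^t)=K(t)$.

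By (8), $u_-=K(hx)+O(h^2e^{2hx})$ for $\operatorname{Re}(hx)\le1-t_0$, if $t_0$ is large. Equation (2) extends $u_-$ to an entire function. Cauchy's estimate supplies the initial data for Lemma 1, so

$$|u_-(x)-K(hx)|\le Cd^{-2}\quad\text{for }x\in\Omega\text{ with }\operatorname{Re}x\le-bN+20\text{ or }|\operatorname{Im}x|\le N. \tag{9}$$

For real $h$, Cauchy's estimate now shows that $u_-'>0$ on $(-\infty,bN/5]$. The only zero of $u_-$ on this interval is $O(h)$.

## III. Lattice periodons and the exact PN potential

### Periodons

The continuum periodons of [2] are built from elliptic functions, so they have an imaginary period as well as a real one. An imaginary period can be imposed exactly on the lattice, because it produces no small divisors.

Let $\mathcal A$ be the Banach algebra of series $\sum_{k\in\mathbb Z} q_ke^{ks}$ with norm $\sum|q_k|e^{|k|b/2}$. It contains the odd function $K(s)-s$. We look for a solution of (2) of the form

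$$v(x,\lambda)=s+q(s),\qquad s=he^\lambda x,\qquad q\in\mathcal A\ \text{odd}.$$

The function $W'(s+q)$ lies in $\mathcal A$ and is odd, so it has no constant term. Equation (2) is therefore equivalent to

$$q_k=\rho_k(\lambda)\,\big(W'(s+q)\big)_k,\qquad k\neq0. \tag{10}$$

At $h=\lambda=0$ this is solved by $q=K-s$. The linearization there is the identity minus a compact operator. An element of its kernel is an odd $2\pi i$-periodic solution of $f''=W''(K)f$, hence a multiple of $pI$. However,

$$I(t+2\pi i)-I(t)=\frac{2\pi i}\gamma,\qquad \gamma=\frac{2\sinh^2b}{2\cosh^2b+1},$$

so the kernel is trivial and the linearization is invertible.

By (8) and the contraction principle, (10) has a unique solution near $K-s$ for small $h$ and $\lambda$. It is holomorphic in the parameters and real for real arguments. Equation (2) extends $v$ to an entire odd function of $x$. Moreover

$$v(x,\lambda)=Z(hx,\lambda)+O(h^2)\qquad\text{for }|\operatorname{Re}hx|\le b/3,\ |\operatorname{Im}hx|\le5. \tag{11}$$

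Here $Z(t,\lambda)$ is odd in $t$ and satisfies $Z_{tt}=W'(Z)$, $Z(t,0)=K(t)$ and $Z(t+2\pi ie^{-\lambda},\lambda)=Z(t,\lambda)+2\pi i$. Thus $Z_\lambda(t,0)$ is a multiple of $pI$. Differentiating the last relation in $\lambda$ fixes the multiple:

$$Z_\lambda(t,0)=\gamma\,p(t)I(t). \tag{12}$$

### Coordinates

We give a pair of consecutive displacements the coordinates $(\xi,\lambda)$ through

$$(u_{n-1},u_n)=\big(v(\xi-1,\lambda),\,v(\xi,\lambda)\big).$$

By (11), the rescaled map

$$(h\xi,\lambda)\mapsto\big(u_n,\ (u_n-u_{n-1})/h\big) \tag{13}$$

is $O(h)$-close to $(Z,Z_t)$, whose Jacobian at $\lambda=0$ equals $\gamma$. It is therefore invertible, with uniform bounds, on a ball of fixed radius about each point $(t,0)$ with $|\operatorname{Re}t|\le b/4$ and $|\operatorname{Im}t|\le4$.

Both $v_x$ and $v_\lambda$ solve the linearization of (2), so $[v_x,v_\lambda]$ has period one. Put

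$$E=\int_0^\lambda[v_x,v_\lambda](\xi,\lambda')\,d\lambda'=h^2\lambda\,\big(\gamma+O(|h|+|\lambda|)\big). \tag{14}$$

The coordinates $(\xi,E)$ have three exact properties:

i) $du_{n-1}\wedge du_n=d\xi\wedge dE$.

ii) One step along the chain is $(\xi,E)\mapsto(\xi+1,E)$.

iii) The reflection $(u_{n-1},u_n)\mapsto(-u_n,-u_{n-1})$ is $(\xi,E)\mapsto(1-\xi,E)$, because $v$ is odd.

For $|\operatorname{Re}x|\le5$ and $|\operatorname{Im}x|\le N/2$, denote the coordinates of $(u_-(x-1),u_-(x))$ by $\xi(x)=x+\sigma(x)$, $\lambda(x)$ and $E(x)$. The functions $\sigma,\lambda,E$ are holomorphic in $x$ and $h$ and have period one in $x$. By (9), (11) and Cauchy's estimate,

$$\sigma(x)=O(h),\qquad\lambda(x)=O(h^2). \tag{15}$$

For real $h$ and $x$, the separatrix leaving the left well is thus a periodic graph $E=e(\xi)$. By iii), the separatrix entering the right well is $E=e(-\xi)$.

### The PN potential

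The sequence $u_n=v(n+\xi,\lambda)$ is centred at $X=-\xi$. We define the PN potential, up to a constant, by

$$U_{PN}'(X)=e(X)-e(-X),\qquad U_{PN}(X)=U_0+\sum_{m\ge1}U_m\cos2\pi mX. \tag{16}$$

**Lemma 2.** *For small real $h$, kinks modulo lattice translations correspond one-to-one to critical points of $U_{PN}$ modulo 1. For a suitable $U_0$, the critical values are the kink energies. A kink is stable if $U_{PN}''>0$ and unstable if $U_{PN}''<0$.*

*Proof.* By the stable and unstable manifold theorem, every kink has the form

$$u_n=u_-(n+x)=-u_-(x'-n)$$

with real $x,x'$. Label it so that $u_{-1}<0\le u_0$. The monotonicity of $u_-$ and the position of its zero force $|x|,|x'|\le2$. Hence $(u_{-1},u_0)$ lies on both graphs. Conversely, an intersection of the graphs gives a solution that increases on $n\le0$ and on $n\ge0$ and has limits $\pm b$. Lattice translations change $\xi$ by integers. This proves the first claim.

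For $z=O(h)$, join the left separatrix solution $u^L$ on $n\le0$ to the right one $u^R$ on $n\ge0$, both with $u_0=z$. Let $\mathcal E(z)$ be the energy of this configuration. The force vanishes except at $n=0$, so

$$\mathcal E'(z)=2z+\epsilon^2W'(z)-u^R_1-u^L_{-1}=u^R_{-1}-u^L_{-1}.$$

By i), the form $u_{-1}du_0+E\,d\xi$ is closed. Integrate it around the loop formed by the two separatrices between two intersections, as in [15]. This gives $\int\mathcal E'dz=\int(e(\xi)-e(-\xi))\,d\xi$. Since $U_{PN}$ is even, the second claim follows.

Both $u_0$ and $\xi$ increase along each separatrix. Evaluating i) on the two tangent vectors at an intersection shows that $\mathcal E''$ is a positive multiple of $U_{PN}''$.

The $z$-derivative $f_n$ of the joined configuration is positive and decays exponentially. It satisfies $f_0=1$ and $(Lf)_n=\mathcal E''\delta_{n0}$. If $\mathcal E''<0$, then $\langle f,Lf\rangle<0$. If $\mathcal E''>0$, we use the identity

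$$\langle\varphi,L\varphi\rangle=\mathcal E''\varphi_0^2+\sum_nf_nf_{n+1}\Big(\frac{\varphi_{n+1}}{f_{n+1}}-\frac{\varphi_n}{f_n}\Big)^2,$$

which shows that $L\ge0$ with trivial kernel. The essential spectrum of $L$ starts at $\epsilon^2>0$, so the third claim follows. ∎

The critical points $X=0$ and $X=\frac12$ are always present. They are the site-centred and the bond-centred kink.

## IV. Harmonics of the PN potential

Write $e(\xi)=\sum_m e_me^{-2\pi im\xi}$. From (16) and an integration by parts,

$$U_m=-\frac{2}{\pi m}\operatorname{Im}e_m,\qquad e_m=-\frac1{2\pi im}\int_0^1E'(x)\,e^{2\pi im(x+\sigma(x))}dx\qquad(m\ge1). \tag{17}$$

For complex $h$ we read $\operatorname{Im}e_m$ as $\big(e_m(h)-\overline{e_m(\bar h)}\big)/2i$, so that $U_m$ is holomorphic in $h$. We shall move the contour in (17) up to a distance $\frac3{2\pi}\ln N$ below the height of $x_*=t_*/h$.

### A. Comparison with one periodon

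Let

$$\tilde u(x)=v(x+\sigma(0),\lambda(0)),\qquad \tilde\psi=\tilde u',\qquad w=u_--\tilde u .$$

The entire function $w$ vanishes at $-1$ and $0$, and hence at every integer. By (11), (15) and Lemma 1,

$$\tilde u=K(hx)+O(d^{-2})\quad\text{for }x\in\Omega,\ \operatorname{Re}x\ge-bN-20. \tag{18}$$

At unit distance from the boundary of this set, Cauchy's estimate gives $\tilde\psi=\psi\,(1+O(1/d))$.

The function $\tilde\psi$ solves the linearization of (2) about $\tilde u$. By (6) and (7), the Wronskian $A=[\tilde\psi,w]$ therefore satisfies

$$|A(x+1)-A(x)|\le Cd^{-3}|w(x)|^2\qquad\text{whenever }|w(x)|\le\tfrac12. \tag{19}$$

**Lemma 3.** *For a sufficiently large fixed $y_0$,*

$$|w(x)|\le Ce^{-3\pi y/2}\qquad\text{for }|\operatorname{Re}x+bN|\le19,\ y\ge y_0. \tag{20}$$

*Moreover there is a number $\theta_h$ such that*

$$e^{2\pi i(x-x_*)}A(x)=\theta_h+O(e^{-\pi y}) \tag{21}$$

*for $\operatorname{Im}x>0$, $|\operatorname{Re}x+bN|\le15$ and $y_0+2\le y\le\pi N/2$.*

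*Proof.* By (7), (9) and (18), in the strip $|\operatorname{Re}x+bN|\le20$, $y\ge y_0$ we have $|w|\le\frac12$ and $\Delta w=Qw$ with $|Q|\le Cy_0^{-2}$. The function $f=w/\sin\pi x$ is entire. With $Mf(x)=f(x+\frac12)+f(x-\frac12)$, it satisfies $M^2f=-Qf$.

Fix a vertical segment $\operatorname{Re}x=r$, $y\ge y_0$, with $|r+bN|\le19$. On it define $\|f\|=\sup|f|e^{\pi(y-y_0)/2}$. Integrate around the rectangle $|\operatorname{Re}z-r|\le\frac12$, $y(z)\ge y_0$:

$$f(x)=\frac1{2i}\oint\frac{f(z)\,dz}{\sin\pi(z-x)}=\int\frac{Mf(x+is)}{2\cosh\pi s}\,ds+\text{(horizontal sides)}.$$

Let $f_*$ be the maximum of $|f|$ on $|\operatorname{Re}x-r|\le1$, $y_0\le y\le y_0+1$. For $y\ge y_0+1$ the horizontal sides contribute $O(f_*e^{-\pi(y-y_0)})$. Hence $\|f\|\le C(\|Mf\|+f_*)$ with an absolute constant. Applying the same argument to $Mf$ gives

$$\|f\|\le C\big(y_0^{-2}\|f\|+f_*\big).$$

For large $y_0$ this yields $\|f\|\le Cf_*\le Ce^{-\pi(\pi N-y_0)}$. Multiplying by $|\sin\pi x|\le e^{\pi(\pi N-y)}$ proves (20).

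Now let $f$ denote the left side of (21). By (19) and (20), in the upper half of the strip $f=O(e^{\pi y/2})$ and $f(x+1)-f(x)=O(e^{-\pi y})$. We use

$$f'(x)=\frac\pi{2i}\oint\frac{f(z)\,dz}{\sin^2\pi(z-x)}=\frac\pi2\int\frac{f(x+\frac12+is)-f(x-\frac12+is)}{\cosh^2\pi s}\,ds+\text{(horizontal sides)}, \tag{22}$$

on the rectangle of width one between the levels $y_0+1$ and $2y(x)$. Each term is $O(e^{-\pi y})$. Integrating $f'$ gives (21), with $\theta_h=f(-bN+i\pi N/2)$. ∎

### B. The limit of $\theta_h$

Put $\tau=x-x_*$ and $u=K(hx)-G$. By (3), Eq. (2) tends as $h\to0$ to the inner equation

$$\Delta G=\tau^{-2}e^{2G}+\ln(1-\tau^{-2}). \tag{23}$$

For $2G-\ln(\tau^2/2)$ this is Lazutkin's semistandard equation [5].

By (6), applied with the function $1/\tau$, the solutions of (23) that are $O(\tau^{-2})$ as $\operatorname{Re}\tau\to+\infty$ are those of

$$G(\tau)=\frac1\tau\sum_{j\ge1}(\tau+j-1)(\tau+j)\sum_{k\ge j}\frac{\Phi(\tau+k)}{\tau+k},\qquad \Phi=\frac{e^{2G}}{\tau^2}+\ln(1-\tau^{-2})-\frac{2G}{\tau^2-1}.$$

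The double sum maps $O(\tau^{-n})$ to $O(\tau^{2-n})$ for $n\ge4$. On any ball of the norm $\sup|\tau^2G|$, we have $\Phi=-\frac12\tau^{-4}+O(\tau^{-6})$ and $\partial_G\Phi=O(\tau^{-4})$.

For large $R$ the contraction principle therefore gives a holomorphic solution $G=O(\tau^{-2})$ on

$$\operatorname{Re}\tau>-10,\qquad\max(\operatorname{Re}\tau,|\operatorname{Im}\tau|)>R .$$

It also shows that, on each horizontal half-line going to the right, $G$ is the only solution with this decay. The corresponding solution on the left is $G(-\tau)$.

By (9), (18), Montel's theorem and this uniqueness,

$$K-\tilde u\to G(\tau),\qquad K-u_-\to G(-\tau),$$

locally uniformly for $|\operatorname{Re}\tau|<10$ and $-\operatorname{Im}\tau$ large. Thus $w\to D:=G(\tau)-G(-\tau)$ and $\tilde\psi\to\chi:=1/\tau-G'(\tau)$.

By (21), $\theta_h$ is bounded, and each of its limit points $\theta$ satisfies

$$e^{2\pi i\tau}[\chi,D](\tau)=\theta+O(e^{-\pi|\tau|})\qquad(\operatorname{Im}\tau\to-\infty). \tag{24}$$

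This relation determines $\theta$, so $\theta_h\to\theta$.

The nonvanishing of $\theta$ is known. We include a short proof because the phase of $\theta$ is also needed. The use of positivity of Borel coefficients follows [16,17].

**Lemma 4.** *$\theta=i\Theta$, with $\Theta$ real and $\Theta\ge\frac{24}5\pi^3$.*

*Proof.* The function $f=e^{2\pi i\tau}D/\chi$ is $O(|\tau|e^{\pi|\tau|/2})$ by (20). By (6) and (24), $f(\tau)-f(\tau-1)=\theta\tau^2+O(\tau)$. Formula (22) then gives $f'=\theta\tau^2+O(\tau)$, whence

$$D(-iy)=\big(-\tfrac13\theta y^2+O(y)\big)e^{-2\pi y}\qquad(y\to+\infty).$$

Apply Cauchy's formula in the variable $\tau^2$, on the exterior of a disc cut along the negative axis. For a large $R_1$ this gives

$$G(\tau)=\frac1{\pi i}\int_{R_1}^\infty\frac{yD(-iy)}{y^2+\tau^2}\,dy+\sum_{k\ge1}O(R_1^{2k})\,\tau^{-2k}.$$

Hence $G\sim\sum_{k\ge1}(-1)^k\beta_k\tau^{-2k}$ as $\tau\to+\infty$, with

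$$\beta_k=\frac i\pi\int_{R_1}^\infty y^{2k-1}D(-iy)\,dy+O(R_1^{2k}).$$

It follows that

$$z_k:=\frac{2(2\pi)^{2k}\beta_k}{(2k+1)!}\longrightarrow\frac{\theta}{6\pi^3i}. \tag{25}$$

By (23), the formal series $g=\sum\beta_ky^{-2k}$ satisfies

$$2g(y)-g(y+i)-g(y-i)+\ln(1+y^{-2})=y^{-2}e^{2g}.$$

Apply the formal Borel transform $y^{-n-1}\mapsto s^n/n!$. Let $Y$ and $Y_1$ be the transforms of $y^{-2}(1+2g)$ and $y^{-2}(e^{2g}-1-2g)$. Then $Y=\sum_{k\ge0}z_k(2\pi)^{-2k}s^{2k+1}$ with $z_0=1$, and

$$Y''+\frac2s=\frac{2(Y+Y_1)}{4\sin^2(s/2)},\qquad \frac1{4\sin^2(s/2)}=\frac1{s^2}+\sum_{j\ge0}\sum_{n\ge1}\frac{2(2j+1)\,s^{2j}}{(2\pi n)^{2j+2}}.$$

The coefficient of $s^{2k+1}$ in $Y_1$ is a polynomial in $\beta_1,\dots,\beta_{k-1}$ with nonnegative coefficients. Comparing coefficients of $s^{2k-1}$ shows inductively that $z_k>0$. Keeping only the terms with $n=1$, it also shows that

$$(4k^2+2k-2)\,z_k\ge4\sum_{j=0}^{k-1}(2k-2j-1)z_j .$$

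If $z_j\ge\frac45$ for all $j<k$, then, because $z_0=1$, the right side is at least $\frac45(4k^2+2k-1)$. Hence $z_k\ge\frac45$ for every $k$, and (25) gives the result. ∎

In the normalization of [5,6], $4\Theta$ is Lazutkin's constant, whose published value is $1118.8277\ldots$. The proofs below use only $\Theta>0$.

### C. Transport to the centre of the kink

Let $y_h=\frac3{2\pi}\ln N$. Take $x$ with $|\operatorname{Re}x|\le5$, $\operatorname{Im}x\ge0$ and $y\ge y_h-1$. Let $x_1\in x-\mathbb N$ be the point with $0\le\operatorname{Re}x_1+bN<1$. Lemma 3 gives

$$A(x_1)=O(h^3),\qquad (w/\tilde\psi)(x_1)=O(h^2).$$

The first bound comes from (21) if $y\le\pi N/2$, and from (20) otherwise.

We claim that $|w|\le C_1|h|^2d$ along the path from $x_1$ to $x$, for a suitable constant $C_1$. Suppose this holds up to some point. At the next point (19) gives

$$A=A(x_1)+O(C_1^2h^4\ln N). \tag{26}$$

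So for small $h$ we have $|A|\le C|h|^3$ with $C$ independent of $C_1$. Along the path $d$ increases and bounds the number of steps taken. By (6), $|w/\tilde\psi|\le C(|h|^2+|h|^3d^3)$. Since $d\le CN$, this gives $|w|\le C'|h|^2d$ with $C'$ independent of $C_1$. Choosing $C_1>C'$ proves the claim.

Now insert (26) into the second identity of (6), and compare the sum with the integral of the entire function $p^{-2}$. At the end point,

$$A(x)=A(x_1)+o(h^3),\qquad \frac w{\tilde\psi}(x)=h^{-3}A(x_1)\big(I(hx)-I(hx_1)\big)+o(1). \tag{27}$$

In particular $w(x)=O(h)$ and $w(x)-w(x-1)=O(h^2)$. The pair $(u_-(x-1),u_-(x))$ therefore stays in the range of the chart (13). Consequently $\sigma,\lambda,E$ extend holomorphically and periodically up to the level $y=y_h-1$, with $\sigma=O(1)$ and $\lambda=O(h)$.

Taylor expansion of (13) gives, at $x$ and at $x-1$,

$$w=\big(\sigma(x)-\sigma(0)\big)\tilde\psi+\big(\lambda(x)-\lambda(0)\big)v_\lambda+O(h^2),$$

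where $v_\lambda$ is evaluated along $\tilde u$ and the two remainders differ by $O(h^3)$. With (12), (14) and (15) this yields

$$A(x)=E(x)+O(h^4),\qquad \frac w{\tilde\psi}(x)=\sigma(x)+h^{-3}E(x)I(hx)+O(h).$$

Comparison with (27) gives $E=A(x_1)+o(h^3)$ and $\sigma=-h^{-3}A(x_1)I(hx_1)+o(1)$.

For $|y-y_h|\le1$ we have $hx_1\to t_*$. By (4), (21) and Lemma 4,

$$E(x)=h^3\big(\zeta+o(1)\big),\qquad \sigma(x)=\kappa\zeta+o(1),\qquad \zeta:=i\Theta h^{-3}e^{-2\pi i(x-x_*)}, \tag{28}$$

and here $|\zeta|\asymp1$. At this height the splitting displaces the separatrix by a finite fraction of a lattice spacing. That displacement generates the higher harmonics.

### D. The Fourier coefficients

Define

$$\delta=2\pi\Theta\,h^{-3}e^{-2\pi^2/h}, \tag{29}$$

so that $e^{2\pi ix}=i\delta e^{-2\pi ib/h}/(2\pi\zeta)$. Move the contour in (17) to the level $y=y_h$ in the upper half-plane. There Cauchy's estimate and (28) give $E'=-2\pi ih^3(\zeta+o(1))$.

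Since $\sigma$ and $\zeta^{\pm1}$ are bounded on this line, $|e_m|\le|h|^3(C|\delta|)^m$ for all $m\ge1$. For fixed $m$,

$$e_m=\frac{h^3}m\Big(\frac{i\delta e^{-2\pi ib/h}}{2\pi}\Big)^m\Big[\int\zeta^{1-m}e^{2\pi im\kappa\zeta}\,dx+o(1)\Big].$$

The integral over one period selects the term of degree zero in $\zeta$, which is $(2\pi im\kappa)^{m-1}/(m-1)!$. Thus

$$e_m=\frac{h^3}{2\pi i}\frac{m^{m-1}}{m!}(-\delta)^m\big[\kappa^{m-1}e^{-2\pi imb/h}+o(1)\big], \tag{30}$$

uniformly for $|\nu|\le1$. Together with (17), this proves the first main result.

**Theorem 1.** *Fix $\mu>0$, and let $\kappa$ and $\delta$ be given by (4) and (29). For every $m\ge1$, as $h\to0^+$,*

$$U_m=\frac{h^3}{\pi^2}\,\frac{m^{m-2}}{m!}\,(-\delta)^m\Big[\operatorname{Re}\big(\kappa^{m-1}e^{-2\pi imb/h}\big)+o(1)\Big]. \tag{31}$$

*Moreover $|U_m|\le h^3(C\delta)^m$, with $C$ independent of $m$ and $h$. In particular,*

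$$U_1=-\frac{2\Theta}\pi e^{-2\pi^2/h}\Big[\cos\frac{2\pi b}h+o(1)\Big],\qquad U_2=\frac{2\Theta^2}{h^3}e^{-4\pi^2/h}\Big[\operatorname{Re}\big(\kappa e^{-4\pi ib/h}\big)+o(1)\Big]. \tag{32}$$

The first harmonic has the form expected from Lazutkin's theory. It agrees with (5) once $8\pi^3$ is replaced by $\Theta$. For $m\ge2$ no change of constant repairs (5), because the true amplitude is larger by a factor of order $h^{-3(m-1)}$.

## V. Bifurcations and the residual barrier

Put $c=\cos2\pi X$. In terms of the Chebyshev polynomials $T_m$,

$$U_{PN}=U_0+P(c),\qquad P(c)=\sum_{m\ge1}U_mT_m(c).$$

By Lemma 2, the asymmetric kinks come in mirror pairs $\pm X$, one pair for each root of $P'$ in $(-1,1)$. For the symmetric kinks,

$$U_{PN}''(0)=-4\pi^2P'(1),\qquad U_{PN}''(\tfrac12)=4\pi^2P'(-1). \tag{33}$$

Let $\mathcal H(c,1/h)=\pi^2P'(c)/(h^3\delta)$. On $[-1,1]$ we have $|T_m'|\le m^2$ and $|T_m''|\le m^4$. By (30) and the bound on $e_m$,

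$$\mathcal H=-\cos(2\pi b/h)+o(1),$$

uniformly in $c\in[-1,1]$ and $|\nu|\le1$. Cauchy's estimate allows us to differentiate this relation in $1/h$, and Theorem 1 gives the derivative in $c$. For real $h=1/N$,

$$\partial_N\mathcal H=2\pi b\sin(2\pi bN)+o(1),\qquad \partial_c\mathcal H=2\delta\big[\operatorname{Re}(\kappa e^{-4\pi ibN})+o(1)\big]. \tag{34}$$

For each $c$, the large zeros of $\mathcal H(c,\cdot)$ are therefore simple. There is exactly one, $n_j(c)=N_j+o(1)$, near each point

$$N_j=\frac{2j+1}{4b},$$

and there are no others. Since $e^{-4\pi ibN_j}=-1$, Eq. (34) gives

$$n_j'(c)=(-1)^j\frac{S\delta}{\pi b}\,(1+o(1)),$$

where $\delta$ may be evaluated at $N_j$. Thus $n_j$ maps $(-1,1)$ monotonically onto an open interval $\mathcal I_j$ of length $2S\delta(1+o(1))/(\pi b)$.

For $N\in\mathcal I_j$, the function $P'$ has exactly one root in $(-1,1)$, and $P''<0$ by (34) because $S>0$. The two asymmetric critical points are then nondegenerate maxima. By (33), both symmetric ones are nondegenerate minima.

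Between the closures of $\mathcal I_{j-1}$ and $\mathcal I_j$, the function $P'$ has no zero on $[-1,1]$. Its sign there is $(-1)^{j+1}$, as one sees at $N=j/(2b)$. Equation (33) then identifies the stable kink.

Finally, $B_{PN}$ is the oscillation of $P$ on $[-1,1]$. It differs by $O(h^3\delta^3)$ from the oscillation of $U_1c+2U_2c^2$. Comparing the values at $c=0,\pm1$ gives

$$B_{PN}\ge2\max(|U_1|,|U_2|)-O(h^3\delta^3), \tag{35}$$

with equality up to $O(h^3\delta^3)$ when $U_1=0$.

By (32), $U_1$ has a zero at $N_j+o(1)$, and there $B_{PN}=4S\Theta^2h^{-3}e^{-4\pi^2/h}(1+o(1))$. Conversely, along any sequence $h\to0$ with $B_{PN}=O(h^3\delta^2)$, Eqs. (32) and (35) force $\cos(2\pi b/h)\to0$. The term $2|U_2|$ in (35) then gives the same expression as a lower bound. This proves the second main result.

**Theorem 2.** *Fix $\mu>0$ and let $N_j=(2j+1)/(4b)$. For every large integer $j$ there is an open interval $\mathcal I_j$, at distance $o(1)$ from $N_j$, of length*

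$$|\mathcal I_j|=\frac{4S\Theta}{b}\,N_j^3\,e^{-2\pi^2N_j}\,(1+o(1)). \tag{36}$$

*For all small $h$ the following statements hold, kinks being counted modulo lattice translations.*

*i) If $1/h$ lies in no $\mathcal I_j$, there are exactly two kinks, one site-centred and one bond-centred. Between the closures of $\mathcal I_{j-1}$ and $\mathcal I_j$ one of them is stable and the other unstable. The site-centred kink is the stable one exactly when $j$ is even.*

*ii) If $1/h\in\mathcal I_j$, there are exactly four kinks. Both symmetric kinks are stable. The other two are mirror images of each other and are unstable. They branch from one symmetric kink at one end of $\mathcal I_j$ and merge with the other at the opposite end.*

*iii) The barrier is positive, and*

$$\min_{|1/h-N_j|\le1/(4b)}B_{PN}=4S\,\Theta^2N_j^3\,e^{-4\pi^2N_j}\,(1+o(1)),\qquad \liminf_{h\to0}h^3e^{4\pi^2/h}B_{PN}=4S\,\Theta^2. \tag{37}$$

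At each end of a window, $U_{PN}'=-2\pi\sin(2\pi X)P'(\cos2\pi X)$ has a zero of order exactly three. The two pitchfork bifurcations are therefore cubic tangencies of the separatrices of the map $(u_{n-1},u_n)\mapsto(u_n,u_{n+1})$.

The continuum approximation fails qualitatively in these windows. At $1/h=N_j$, Eq. (5) gives $U_2^{\rm cont}\sim+32\pi^2e^{-4\pi^2/h}$, which would make both symmetric kinks unstable at the exchange. The true coefficient $U_2\sim-2S\Theta^2h^{-3}e^{-4\pi^2/h}$ has the opposite sign, in agreement with the computations of [11].

## VI. Conclusion

We have obtained the leading asymptotics of every harmonic of an exact PN potential for the DDWP chains. A single transcendental constant suffices, because the higher harmonics are dominated by the phase shift (28) that the first one produces. The second harmonic fixes the order of the bifurcations at each exchange of stability, the width (36) of the bistable window and the residual barrier (37).

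As with any collective coordinate, the coefficients $U_m$ for $m\ge2$ depend on the definition of the kink position, which here is supplied by the periodons. Theorem 2 concerns actual equilibria and is independent of that choice. The results hold for fixed $\mu>0$ as $h\to0$. They do not cover narrow kinks, and no uniformity is claimed in the $\phi^4$ limit $\mu\to0$.
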